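\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{in}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Jqt}{J_{q,t}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Compactified Jacobians and Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

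\begin{document}
\maketitle

\begin{abstract}
E. Gorsky and M. Mazin related the cells of the Jacobi factor of a curve with one Puiseux pair to the $q,t$-Catalan numbers. We twist the Jacobi factor by two Frobenius maps, of degrees $q$ and $t$, and prove that its fundamental class becomes a modified Macdonald polynomial. We deduce that the cohomology ring of the ordinary Jacobi factor is the associated graded of the cohomology ring of a Schubert variety. The bigraded Hilbert series of this ring is the $q,t$-Catalan number.
\end{abstract}

\section{Introduction}

Let $m,n\ge 2$ be coprime, and let $J$ be the Jacobi factor of the curve $(z^m,z^n)$. It has dimension $\delta=\frac{(m-1)(n-1)}{2}$. A. Beauville \cite{bea} found that its Euler characteristic is $c_{m,n}=\frac{1}{m+n}\binom{m+n}{m}$. This is also the number of Young diagrams contained in the triangle
$$
\lambda=\{(i,j)\in\ZZ_{\ge0}^2:\ im+jn<2\delta\},\qquad |\lambda|=\delta .
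$$
G. Lusztig and J. Smelt \cite{ls} and J. Piontkowski \cite{pio} decomposed $J$ into affine cells. E. Gorsky and M. Mazin \cite{gm} labelled the cells by the diagrams $D\subset\lambda$ and proved that the cell of $D$ has dimension $\delta-h^+(D)$. Here $h^+(D)$ counts the boxes of $D$ whose arm $a$ and leg $l$ satisfy $\frac{a}{l+1}\le\frac nm<\frac{a+1}{l}$. So the cells are counted by the rational $q,t$-Catalan number \cite{gm2}
$$
C_{m,n}(q,t)=\sum_{D\subset\lambda}q^{h^+(D)}t^{\delta-|D|}.
$$
They also conjectured that the Poincar\'e polynomial of $J$ is $\sum_{D\subset\lambda}T^{2|D|}$. This is now known; for instance, it follows from a theorem of H. Thomas and N. Williams \cite{tw}.

These results suggest two questions. A. Garsia and M. Haiman \cite{gh} defined the $q,t$-Catalan numbers through the modified Macdonald polynomials $\Ht_\mu(q,t)$. Can one see these polynomials in the Jacobi factor? Next, $\sum_{D\subset\lambda}T^{2|D|}$ is the Poincar\'e polynomial of the Schubert variety $\Omega_\lambda$ in a Grassmannian. Do $J$ and $\Omega_\lambda$ share more than their Betti numbers? We answer both questions by moving $J$ to positive characteristic.

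Let $\Bbbk$ be an algebraically closed field and $\OO=\Bbbk[[z]]$. A {\it lattice} is a $\Bbbk$-subspace $L\subset\Bbbk((z))$ with $z^M\OO\subset L\subset z^{-M}\OO$ for some $M$. Its {\it index} is $\dim(L/z^M\OO)-M$. For $\Bbbk=\CC$ the Jacobi factor is homeomorphic to the variety of lattices of index $0$ preserved by $z^m$ and $z^n$, and we identify $J$ with this variety.

\begin{definition}\label{twisted}
Let $\Bbbk=\overline{\mathbb F}_p$, and let $\sigma$ raise the coefficients of a Laurent series to the power $p$. Let $q=p^a$ and $t=p^b$, where $a>0$ and $b$ are integers. The {\it twisted Jacobi factor} $\Jqt$ is the reduced variety of lattices of index $0$ preserved by the commuting operators
$$
x=z^m\sigma^a,\qquad y=z^n\sigma^b .
$$
The pair $(q,t)$ is {\it admissible} if $t^j\ne q^i$ for all $0<j<m$ and $i\ge0$.
\end{definition}

Every pair with $t<1$ is admissible, and so is every pair with $b>0$ and $a/\gcd(a,b)\ge m$. The variety $\Jqt$ lies in the Grassmannian $\Gr(\delta,2\delta)$. We write the class of a cycle $\alpha$ there as a symmetric function $\cl(\alpha)$, so that $\cl(\Omega_\mu)$ is the Schur function $s_\mu$. Put $\|\lambda\|=\sum_{(i,j)\in\lambda}j$.

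\begin{theorem}\label{A}
Let $(q,t)$ be admissible.

(a) The variety $\Jqt$ has dimension $\delta$ and a unique component $Y$ of this dimension. One has
$$
\cl(Y)=\begin{cases}\Ht_\lambda(q,t)&\text{if } t>1,\\[2pt] t^{-\|\lambda\|}\,\Ht_\lambda(q,t)&\text{if } t<1.\end{cases}
$$

(b) The map $\cl$ identifies the rational Chow group of $\Jqt$ with the vector space with basis $\Ht_D(q,t)$, $D\subset\lambda$.
\end{theorem}

Thus the Kostka--Macdonald coefficients of $\lambda$ are Schubert intersection numbers, and $q$ and $t$ are degrees of inseparability. The cohomology ring of $\Jqt$ has a basis of Macdonald polynomials in the Chern roots of one vector bundle (Theorem \ref{ring}). For $qt=1$ this ring is $H^*(\Omega_\lambda)$, and we return to characteristic zero by letting $q$ tend to $1$.

Let $\fm\subset H^*(\Omega_\lambda,\QQ)$ be the ideal of classes of positive degree. Let $h_{d,r}$ be the dimension of the part of $\fm^r/\fm^{r+1}$ of cohomological degree $2d$.

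\begin{theorem}\label{B}
(a) There is an isomorphism of graded rings
$$
H^*(J,\QQ)\simeq\gr_{\fm}H^*(\Omega_\lambda,\QQ)=\bigoplus_{r\ge0}\fm^r/\fm^{r+1}.
$$

(b) One has $\sum_{d,r}h_{d,r}\,q^{\delta-d}t^{r}=C_{m,n}(q,t)$, where $q$ and $t$ are now variables.
\end{theorem}

In particular, the Garsia--Haiman $q,t$-Catalan number can be read from the cohomology ring of the staircase Schubert variety. Equivalently, it records the ranks of certain submatrices of the character tables of the symmetric groups (Corollary \ref{characters}).

Macdonald polynomials have other geometric realizations. M. Haiman \cite{hai} obtained them as characters of the fibres of the Procesi bundle, and A. Mellit \cite{mel} obtained them by counting points on affine Springer fibres. We do not know of an earlier realization as classes of cycles. For $qt=1$ the variety $\Jqt$ is a component of a superbasic affine Deligne--Lusztig variety, and its cell decomposition goes back to A. J. de Jong and F. Oort \cite{djo} and E. Viehmann \cite{vie}.

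The ring $H^*(J)$ was studied by A. Oblomkov and Z. Yun \cite{oy}, whose theorem on its generators we use. They conjectured a description of this ring through the local algebra of B. Fantechi, L. G\"ottsche and D. van Straten \cite{fgs}, and D. Maulik, J. Shen and Q. Yin \cite{msy} recently proved that conjecture. O. Kivinen \cite{kiv} matched the perverse filtration on $H^*(J)$ with the $q,t$-Catalan numbers. What is new in Theorem \ref{B} is the comparison with the Schubert variety.

Section \ref{sec:twisted} describes the cells of $\Jqt$. In Section \ref{sec:mac} we show that a Hecke correspondence acts on its cycles as the Macdonald difference operator, and prove Theorem \ref{A}. In Section \ref{sec:schubert} we prove Theorem \ref{B}. Section \ref{sec:remarks} discusses the limits of the method, and the Appendix works out the case $(m,n)=(3,4)$.

\section{Twisted Jacobi factors}\label{sec:twisted}

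In this section $\Jqt$ is any of the varieties of Definition \ref{twisted}. We also allow $J$ itself, for which $\Bbbk=\CC$, $\sigma$ is the identity and $q=t=1$. Chow groups $A_*$ and singular (co)homology have rational coefficients.

\subsection{Preliminary Information.}

Let $\Gamma$ be the semigroup generated by $m$ and $n$. An integer $s$ belongs to $\Gamma$ if and only if $2\delta-1-s$ does not. The elements of $\Gamma$ below $2\delta$ are the distinct numbers $im+jn$ with $(i,j)\in\lambda$. We label the box $(i,j)$ by $2\delta-1-im-jn$, so that the labels are exactly the gaps of $\Gamma$. The rows of a diagram are the lines $j=\mathrm{const}$. Note that $\lambda$ has at most $m-1$ rows.

The orders of the nonzero elements of a lattice $L\in\Jqt$ form a set $\Delta\subset\ZZ$ with
$$
\Delta+\Gamma\subset\Delta,\qquad |\Delta\setminus\ZZ_{\ge0}|=|\ZZ_{\ge0}\setminus\Delta|<\infty .
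$$
We call such sets {\it semi-modules} and put $g(\Delta)=-\min\Delta$. The set $\Delta+g(\Delta)$ contains $\Gamma$ and misses $g(\Delta)$ nonnegative integers. The boxes whose labels belong to it form a diagram $D(\Delta)$. This is the bijection of \cite{gm} between semi-modules and subdiagrams of $\lambda$, and
\begin{equation}\label{gaps}
g(\Delta)=\delta-|D(\Delta)|.
\end{equation}

In particular $\min\Delta\ge-\delta$. If $s\notin\Delta$, then $\Delta$ is disjoint from $s-\Gamma$, so it has at most $\delta$ elements below $s$. For index $0$ this forces $s<\delta$. Hence $z^\delta\OO\subset L\subset z^{-\delta}\OO$, and $\Jqt$ is a closed subvariety of $\Gr(\delta,V)$, where $V=z^{-\delta}\OO/z^{\delta}\OO$.

Let $\cS$ be the tautological bundle, with fibre $L/z^\delta\OO$. Let $\Lambda=\QQ[p_1,p_2,\dots]$ be the ring of symmetric functions with the Hall scalar product. For $f\in\Lambda$ and a vector bundle $E$, we write $f(E)$ for the value of $f$ on the Chern roots of $E$. The class of a cycle $\alpha$ is determined by
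$$
\langle\cl(\alpha),f\rangle=\int_\alpha f(\cS^*),\qquad f\in\Lambda .
$$

\subsection{The Cell Decomposition.}

Let $C_\Delta\subset\Jqt$ consist of the lattices with semi-module $\Delta$. It is the intersection of $\Jqt$ with a Schubert cell. For $l>0$ put
$$
N_l=\{s\in\Delta:\ s+l\notin\Delta\},\qquad
d(\Delta)=\sum_{l>0}\bigl(|N_l|-|N_{l+m}|-|N_{l+n}|+|N_{l+m+n}|\bigr).
$$

\begin{lemma}\label{cells}
Over $\CC$ one has $C_\Delta\simeq\mathbb A^{d(\Delta)}$. In characteristic $p$ the same is true after passing to perfections.
\end{lemma}

\begin{proof}
Let $L_\Delta$ be the lattice topologically spanned by $z^s$, $s\in\Delta$. Every lattice in the Schubert cell is uniquely of the form $(1+\phi)L_\Delta$, where
$$
\phi(z^s)=\sum_{l:\,s\in N_l}\phi_{l,s}\,z^{s+l}.
$$
Note that $\phi^2=0$. The lattice belongs to $C_\Delta$ if and only if the commuting operators $(1-\phi)x(1+\phi)$ and $(1-\phi)y(1+\phi)$ induce zero maps $L_\Delta\to\Bbbk((z))/L_\Delta$. The matrix entries of these maps are
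\begin{align*}
\xi_{l,s}&=\phi_{l,s}^{\,q}-\phi_{l,s+m}+\cdots,\qquad s\in N_{l+m},\\
\eta_{l,s}&=\phi_{l,s}^{\,t}-\phi_{l,s+n}+\cdots,\qquad s\in N_{l+n},
\end{align*}
where the dots depend only on the $\phi_{l',s'}$ with $l'<l$. We solve the equations $\xi=\eta=0$ by induction on $l$. If they hold for all $l'<l$, the commutation of the two operators gives
\begin{equation}\label{cocycle}
\xi_{l,s+n}+\eta_{l,s}^{\,q}=\eta_{l,s+m}+\xi_{l,s}^{\,t},\qquad s\in N_{l+m+n}.
\end{equation}

For $s\in N_l$ the positive number $s+l-\min\Delta$ is a gap of $\Gamma$, so it labels a box of $\lambda$. This identifies $N_l$ with a skew shape, namely the difference of the diagrams given by $s\in\Delta$ and by $s+l\in\Delta$. Consider the square complex with a vertex for each box of this shape, an edge for each pair of adjacent boxes, and a square for each $2\times2$ block. Its horizontal edges, vertical edges and squares are indexed by $N_{l+m}$, $N_{l+n}$ and $N_{l+m+n}$. The rows of a skew shape are intervals, and consecutive rows overlap in intervals. So every component of the complex is contractible.

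If $s$ corresponds to the box $(i,j)$, substitute $\phi_{l,s}=\psi_s^{\,q^{-i}t^{-j}}$. Raise each equation to the appropriate power of $p$. The equations of level $l$ then say that the coboundary of the $0$-cochain $\psi$ equals a $1$-cochain determined by the lower levels. By (\ref{cocycle}) this $1$-cochain is a cocycle. Hence there is a solution depending linearly on it, and all the others differ from this one by locally constant functions. So level $l$ contributes an affine space whose dimension is the Euler characteristic of the complex. This is the $l$-th term of $d(\Delta)$.
\end{proof}

Over $\CC$ these are Piontkowski's cells. The dimension formula of \cite{gm} therefore gives
\begin{equation}\label{dim}
d(\Delta)=\delta-h^+(D(\Delta)).
\end{equation}
A corner box always contributes to $h^+$. Thus $C_{\Gamma-\delta}$ is the only cell of dimension $\delta$, and we denote its closure by $Y$. Perfection changes neither rational Chow groups nor \'etale cohomology, so we get the following.

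\begin{corollary}\label{basis}
The closures of the $c_{m,n}$ cells form a basis of $A_*(\Jqt)$ and of the ($\ell$-adic or singular) homology of $\Jqt$. In particular, $A_\delta(\Jqt)=\QQ[Y]$.
\end{corollary}

\section{Macdonald Polynomials and Fundamental Classes.}\label{sec:mac}

In this section $(q,t)$ is admissible. Let $\Lambda^{(m)}$ be the ring of symmetric polynomials in $X_1,\dots,X_m$. The Macdonald operator on it is
$$
(\cM f)(X)=\sum_{i=1}^m\ \prod_{j\ne i}\frac{X_i-tX_j}{X_i-X_j}\ f(X_1,\dots,qX_i,\dots,X_m).
$$
It is triangular in the monomial basis \cite[VI.3]{mac}. Its eigenvalues are indexed by the partitions $\mu$ with at most $m$ rows, and they are
\begin{equation}\label{eigen}
\sum_{i=1}^mq^{\mu_i}t^{i-1}=\sum_{i=1}^mt^{i-1}+(q-1)B_\mu,\qquad B_\mu=\sum_{(i,j)\in\mu}q^it^j .
\end{equation}

\begin{lemma}\label{simple}
The numbers (\ref{eigen}) are pairwise distinct.
\end{lemma}

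\begin{proof}
By admissibility the terms $q^{\mu_i}t^{i-1}$ are distinct powers of $p$, so their sum determines the set of terms. If $t<1$, the terms decrease with $i$. If $t>1$, their exponents lie in distinct residue classes modulo $a$, which depend only on $i$. In both cases the set determines $\mu$.
\end{proof}

Hence the eigenfunctions $P_\mu=P_\mu(X;q,t^{-1})$ of \cite[VI.4]{mac} have no poles at our parameters, and they form a basis of $\Lambda^{(m)}$. We need three standard facts, see \cite[VI.4, VI.6, VI.8]{mac} and \cite{hai,hai2}.

First, let $\mu$ be obtained from $\nu$ by adding a box in the $j$-th row, and put $\tau=t^{-1}$. The coefficient of $P_\mu$ in $p_1P_\nu$ is
\begin{equation}\label{pieri}
\prod_{i<j}\frac{(1-q^{\nu_i-\nu_j}\tau^{j-i-1})(1-q^{\mu_i-\mu_j}\tau^{j-i+1})}{(1-q^{\nu_i-\nu_j}\tau^{j-i})(1-q^{\mu_i-\mu_j}\tau^{j-i})}.
\end{equation}
For $j<m$ it is nonzero, by admissibility and because $\nu_{j-1}>\nu_j$.

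Second, the Schur coefficients of $\Ht_\mu$ are polynomials in $q$ and $t$, and for $|\mu|=d>0$
\begin{equation}\label{hooks}
\langle\Ht_\mu,h_d\rangle=1,\qquad\langle\Ht_\mu,h_{d-1}h_1\rangle=B_\mu .
\end{equation}

Third, let $\theta_q$ be the automorphism $p_k\mapsto(1-q^k)p_k$ of $\Lambda$. For indeterminate $q,t$, Macdonald's orthogonality says that $\langle\Ht_\mu,\theta_qP_\nu\rangle=0$ for all $\nu\ne\mu$. So if $\mu$ has at most $m$ rows, the functional $f\mapsto\langle\Ht_\mu,\theta_qf\rangle$ factors through $\Lambda^{(m)}$ and vanishes on $P_\nu$ for $\nu\neq\mu$. Both properties survive specialization, and the functional stays nonzero by (\ref{hooks}). Thus
\begin{equation}\label{dual}
\langle\Ht_\mu,\theta_q(\,\cdot\,)\rangle\ \text{ is a nonzero multiple of }\ P_\mu^*,
\end{equation}
where the $P^*_\mu$ are the coordinate functionals of the basis $P_\mu$.

\subsection{The Hecke correspondence}

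Let $E$ be the vector bundle of rank $m$ on $\Jqt$ with fibre $L/xL$. The spaces $\sigma^aL/z^\delta\OO$ form the Frobenius pullback $\Fr_q^*\cS$, and this pullback multiplies Chern roots by $q$. In $K$-theory $[E]=[\cS]-[\Fr_q^*\cS]+m$. Therefore
\begin{equation}\label{ES}
f(E^*)=(\theta_qf)(\cS^*),\qquad f\in\Lambda .
\end{equation}
For $\alpha\in A_*(\Jqt)$ define the functional $I_\alpha(f)=\int_\alpha f(E^*)$ on $\Lambda^{(m)}$. By (\ref{ES}) it equals $\langle\cl(\alpha),\theta_qf\rangle$, so it determines $\cl(\alpha)$.

\begin{lemma}\label{hecke}
There is a linear operator $T$ on each group $A_d(\Jqt)$ such that $I_{T\alpha}(f)=I_\alpha(\cM f)$.
\end{lemma}

\begin{proof}
Let $\pi:\PP\to\Jqt$ be the bundle of hyperplanes in $E$. Its points are the pairs $xL\subset L'\subset L$ with $\dim L/L'=1$. It carries the bundles $E'=L'/xL$ and $Q=L/L'$. Let $X_1=c_1(Q^*)$, and let $X_2,\dots,X_m$ be the Chern roots of $E'^*$.

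The lattice $L'$ is always preserved by $x$. The operator $y$ preserves $L$ and $xL$, so it induces a semilinear map $E'\to Q$. This map vanishes exactly when $y$ preserves $L'$. It is a section of $\Hom(\Fr_t^*E',Q)$ if $t>1$, and of $\Hom(E',\Fr_{1/t}^*Q)$ if $t<1$. In both cases the bundle has rank $m-1$, and its top Chern class is a nonzero multiple of $\prod_{j>1}(tX_j-X_1)$.

Let $\PP_0$ be the reduced zero locus of this section. The localized top Chern class \cite[\S14.1]{ful} turns $\pi^*\alpha$ into a class of dimension $d$ on $\PP_0$. Let $T\alpha$ be its image under the proper map
$$
\pi':\PP_0\to\Jqt,\qquad(L,L')\mapsto z^{-1}L'.
$$
The bundle $\pi'^*E\simeq L'/xL'$ is an extension of $E'$ by $xL/xL'\simeq\Fr_q^*Q$. So, after rescaling $T$,
$$
I_{T\alpha}(f)=\int_{\pi^*\alpha}f(qX_1,X_2,\dots,X_m)\prod_{j>1}(tX_j-X_1).
$$
The pushforward along $\pi$ divides by $\prod_{j>1}(X_j-X_1)$ and sums over the $m$ choices of the distinguished root. The result is $I_\alpha(\cM f)$.
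\end{proof}

\subsection{Proof of the class formula}

By Lemma \ref{hecke} the class of $Y$ will be a multiple of some Macdonald polynomial. To find out which one, we compute two intersection numbers.

\begin{lemma}\label{numbers}
Put $\kappa=1$ if $t>1$, and $\kappa=t^{-\|\lambda\|}$ if $t<1$. Then
$$
\int_Yh_\delta(\cS^*)=\kappa,\qquad\int_Y(h_{\delta-1}h_1)(\cS^*)=\kappa B_\lambda .
$$
\end{lemma}

\begin{proof}
Multiply all lattices by $z^\delta$, so that $V=\OO/z^{2\delta}\OO$ and the open cell of $Y$ corresponds to $\Gamma$. Let $\PP(\cS)$ be the bundle of lines in $\cS|_Y$, and let $\rho:\PP(\cS)\to\PP(V)$ be the natural map. Both varieties have dimension $2\delta-1$. Let $H$ be the pullback of the hyperplane class. Then $H^{\delta-1+k}$ pushes forward to $h_k(\cS^*)$ on $Y$. So our two numbers are $\deg\rho$ and $\int H^{2\delta-2}c_1(\cS^*)$.

{\bf Step 1. The degree of $\rho$.} We use the coordinates of Lemma \ref{cells} on the open cell. The set $N_l$ is empty unless $l$ is the label of a box $(i,j)\in\lambda$. In that case
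$$
N_l=\{i'm+j'n:\ 0\le i'\le i,\ 0\le j'\le j\}.
$$
Put $v_s=(1+\phi)z^s$. Expand $xv_s$ in the basis $v_{s'}$ of $L$. If $t>1$, do the same for $yv_s$. If $t<1$, expand $z^nv_s$ in the basis $\sigma^{-b}v_{s'}$ of $\sigma^{-b}L$. This gives
$$
\phi_{l,s+m}\equiv\phi_{l,s}^{\,q},\qquad
\phi_{l,s+n}\equiv\phi_{l,s}^{\,t}\ \ (t>1),\qquad
\phi_{l,s}\equiv\phi_{l,s+n}^{\,1/t}\ \ (t<1),
$$
up to polynomials in the coordinates of lower level. Put $w_l=\phi_{l,0}$ if $t>1$, and $w_l=\phi_{l,jn}$ if $t<1$. By induction on $l$, all coordinates are polynomials in the $\delta$ functions $w_l$. The cell is reduced of dimension $\delta$, so it is the affine space with coordinates $w_l$.

A general line in $L/z^{2\delta}\OO$ is spanned by $v_0+\sum u_sv_s$, where $s\in\Gamma$ and $0<s<2\delta$. For such $s$ the coefficient of $z^s$ in this vector is $u_s$. For a gap $l$ the coefficient of $z^l$ is $w_l$ if $t>1$ and $w_l^{\,t^{-j}}$ if $t<1$, plus a polynomial in the $u_s$ and the $w_{l'}$ with $l'<l$. So $\rho$ is triangular in these coordinates, and its degree is $\kappa$.

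{\bf Step 2. The restriction to a line.} Let $v\in V$ have order $0$ or $1$. Since $2\delta-1\notin\Gamma$, the $\delta$ vectors $x^iy^jv$, $(i,j)\in\lambda$, have distinct orders below $2\delta$. So they form a basis of any point of $Y$ that contains $v$. Hence the surjective map $\rho$ is bijective outside a linear subspace of codimension $2$ in $\PP(V)$.

Choose a line $\Pi$ that misses this subspace. The class $H^{2\delta-2}$ is a multiple of the irreducible curve $\rho^{-1}(\Pi)$. On a Frobenius cover of this curve, the bundle $\cS$ is the direct sum of the line bundles spanned by the vectors $x^iy^jv$. The degree of such a line bundle is $-q^it^j\deg H$. Therefore
$$
\int H^{2\delta-2}c_1(\cS^*)=B_\lambda\int H^{2\delta-1}=\kappa B_\lambda .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a) By Corollary \ref{basis}, the class $T[Y]$ is a multiple of $[Y]$. So $I_Y$ is an eigenvector of the transpose of $\cM$. By Lemma \ref{simple} it is a multiple of a single $P_\mu^*$, with $|\mu|=\delta$. By (\ref{dual}) we get $\cl(Y)=c\,\Ht_\mu$. Comparing (\ref{hooks}) with Lemma \ref{numbers} gives $c=\kappa$ and $B_\mu=B_\lambda$. Now (\ref{eigen}) and Lemma \ref{simple} give $\mu=\lambda$.

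(b) Let $W$ be the space of all functionals $I_\alpha$. By Lemma \ref{hecke} it is preserved by the transpose of $\cM$, so it is spanned by some of the $P_\mu^*$. It contains $P_\lambda^*$. It is also preserved by the transpose of multiplication by $p_1$, which corresponds to $\alpha\mapsto c_1(E^*)\cap\alpha$.

Suppose that $P_\mu^*\in W$ and $\mu\subset\lambda$. Since $\mu$ has fewer than $m$ rows, the coefficients (\ref{pieri}) do not vanish. So $P_\nu^*\in W$ for each $\nu$ obtained from $\mu$ by removing a box. By induction $W$ contains $P^*_D$ for all $c_{m,n}$ diagrams $D\subset\lambda$. But $\dim A_*(\Jqt)=c_{m,n}$. So $\alpha\mapsto I_\alpha$ is an isomorphism onto the span of these functionals, and we conclude by (\ref{dual}).
\end{proof}

\begin{example}
Let $(m,n)=(2,5)$. Then $\lambda$ is a row of two boxes, and $Y\subset\Gr(2,4)$ is the closure of the set of planes $\langle v,xv\rangle$. Its class is $\Ht_{(2)}=s_2+qs_{11}$. Without the twist, $Y$ is a quadratic cone, of class $s_2+s_{11}$.
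\end{example}

\subsection{The cohomology ring}

\begin{theorem}\label{ring}
The homomorphism $\Lambda^{(m)}\otimes\QQ_\ell\to H^*(\Jqt,\QQ_\ell)$, $f\mapsto f(E^*)$, is surjective. Its kernel is spanned by the polynomials $P_\mu(X;q,t^{-1})$ with $\mu\not\subset\lambda$.
\end{theorem}

\begin{proof}
By Corollary \ref{basis} the kernel is the annihilator of the space $W$ found above. It has codimension $c_{m,n}$, which is the dimension of the cohomology.
\end{proof}

Let $\mathcal I\subset\Lambda$ be the span of the $s_\mu$ with $\mu\not\subset\lambda$. Recall that $H^*(\Omega_\lambda)=\Lambda/\mathcal I$ and that $P_\mu(X;q,q)=s_\mu$.

\begin{corollary}\label{schur}
For every $q=p^a$ with $a>0$, the map $f\mapsto f(E^*)$ gives an isomorphism $(\Lambda/\mathcal I)\otimes\QQ_\ell\simeq H^*(J_{q,1/q},\QQ_\ell)$.
\end{corollary}

\begin{remark}
If $qt=1$, then $xy=\varpi:=z^{m+n}$ is linear, and $J_{q,1/q}$ is given by $\varpi L\subset z^m\sigma^aL\subset L$. So Corollary \ref{schur} computes the cohomology rings of the components of the minuscule superbasic affine Deligne--Lusztig varieties of $GL_{m+n}$ over $\mathbb F_q((\varpi))$.
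\end{remark}

The numbers $d(\Delta)$ do not depend on the twist. So Corollary \ref{schur} also gives a proof of the formula for the Poincar\'e polynomial conjectured in \cite{gm}:
\begin{equation}\label{poincare}
\sum_\Delta T^{2d(\Delta)}=\sum_{D\subset\lambda}T^{2|D|}.
\end{equation}

\section{Schubert Varieties and $q,t$-Catalan Numbers.}\label{sec:schubert}

Give $\Lambda$ a second grading, by {\it length}, in which every $p_k$ has length $1$. If $\Lambda_+$ is the ideal of elements of positive degree, then $\Lambda_+^r$ is spanned by the monomials of length at least $r$. Let $\init(f)$ be the part of $f$ of smallest length. The elements $\init(f)$, for homogeneous $f\in\mathcal I$, span a bigraded ideal $\init(\mathcal I)$, and
$$
\gr_\fm H^*(\Omega_\lambda)=\Lambda/\init(\mathcal I).
$$
We use one fact about the ordinary Jacobi factor.

\begin{theorem}[{\cite[Theorem 1.1.2]{oy}}]\label{gen}
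The ring $H^*(J)$ is generated by the classes $p_k(\cS^*)$.
\end{theorem}

The generators in \cite{oy} are defined through the universal sheaf. Up to sign they are the classes $p_k(\cS^*)$, see \cite[\S2.2]{kiv}.

\subsection{The limit $q\to1$}

There is no family of varieties joining $J_{q,1/q}$ to $J$. However, both are obtained from one correspondence, by intersecting it with the graph of Frobenius or with the diagonal. D. Kim \cite{kim} compared the classes of Deligne--Lusztig varieties with those of their untwisted analogues in a similar spirit.

\begin{lemma}\label{family}
For each $\Delta$ there is a symmetric function $F_\Delta(u)$, depending polynomially on $u$, with the following properties.

(i) For every $q=p^a$ with $a>0$, the function $F_\Delta(q)$ is the class of a cycle on $J_{q,1/q}$.

(ii) The functions $F_\Delta(1)$ are the classes of cycles which form a basis of $H_*(J)$.
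\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(L,L')$ of lattices of index $0$ such that $z^mL'\subset L$ and $z^nL\subset L'$. Then $L\in J_{q,1/q}$ if and only if $(L,\sigma^aL)\in Z$, and $L\in J$ if and only if $(L,L)\in Z$. A point of $Z$ is a chain of $\Bbbk[[\varpi]]$-lattices
$$
L\supset z^mL'\supset\varpi L,\qquad\varpi=z^{m+n},
$$
so $Z$ is a partial affine flag variety of $SL_{m+n}$.

Let $O_\Delta$ be the set of $\Bbbk[[\varpi]]$-lattices whose set of orders is $\Delta$. Let $Z_\Delta=Z\cap(O_\Delta\times O_\Delta)$. Both are affine Schubert cells, and we count the affine roots $z^s\mapsto z^{s+l}$ that move their base points. For a fixed $l>0$ such a root is given by a residue class of $s$ modulo $m+n$.

For $O_\Delta$ we need the classes that meet $N_l$. There are $|N_l|-|N_{l+m+n}|$ of them. For $Z_\Delta$ we need the classes for which $N_l$ meets the sequence
$$
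\dots,\ s-m,\ s,\ s+n,\ s+n+m,\ \dots
$$
The intersection is always a segment of the sequence. The number of segments is the number of their terms minus the number of their steps, that is, $2|N_l|-|N_{l+m}|-|N_{l+n}|$. Summing over $l$, we get
\begin{equation}\label{expected}
\dim Z_\Delta-\dim O_\Delta=d(\Delta).
\end{equation}

Let $R$ be a Bott--Samelson resolution of the closure of $O_\Delta$. It is an iterated $\PP^1$-bundle defined over $\ZZ$, and it maps to $\Gr(\delta,2\delta)$. It contains $O_\Delta$ as an open subset, and the complement maps to cells that are smaller in the Bruhat order. The Chow rings of $R$ and $R\times R$ are the same over all fields. The closure $\overline Z$ of $Z_\Delta$ in $R\times R$ is flat over $\ZZ$, so all its fibres have the same class $\sum_i\beta_i\times\beta_i'$. Put
$$
\zeta(u)=\sum_iu^{\operatorname{codim}\beta_i'}\,\beta_i\beta'_i\ \in A_{d(\Delta)}(R)[u],
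$$
and let $F_\Delta(u)$ be the class of its image in the Grassmannian.

In characteristic $p$, the map $\Fr_q^*$ multiplies a class of codimension $c$ on $R$ by $q^c$. So $\zeta(q)$ is the intersection of $\overline Z$ with the graph of $\Fr_q$. It is represented by a cycle supported on the set-theoretic intersection \cite[\S8.1]{ful}, and this set maps to $J_{q,1/q}$. This proves (i).

Over $\CC$, the class $\zeta(1)$ is the intersection of $\overline Z$ with the diagonal, so it is represented by a cycle that maps to $J$. Over $O_\Delta$ the set-theoretic intersection is $C_\Delta$. By (\ref{expected}) it has the expected dimension, so it appears with positive multiplicity. The resulting class in $H_*(J)$ is a positive multiple of $[\overline{C_\Delta}]$ plus a combination of cells that are smaller in the Bruhat order. This proves (ii).
\end{proof}

The next theorem is a precise form of Theorem \ref{B}(a).

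\begin{theorem}\label{limit}
The homomorphism $\Lambda\to H^*(J)$, $p_k\mapsto k\,p_k(\cS^*)$, is surjective, and its kernel is $\init(\mathcal I)$.
\end{theorem}

\begin{proof}
Let $f\in\mathcal I$ be homogeneous. By Corollary \ref{schur}, equation (\ref{ES}) and Lemma \ref{family}(i),
$$
\langle F_\Delta(q),\theta_qf\rangle=0
$$
for all $q=p^a$. The left side is a polynomial in $q$, so it vanishes identically. Let $r$ be the length of $\init(f)$. Divide by $(1-q)^r$ and put $q=1$. Since $\frac{1-q^k}{1-q}\to k$, we get
$$
\langle F_\Delta(1),\init(f)|_{p_k\mapsto kp_k}\rangle=0 .
$$
By Lemma \ref{family}(ii) this means that $\init(f)$ maps to zero in $H^*(J)$. So we get a homomorphism $\Lambda/\init(\mathcal I)\to H^*(J)$. It is surjective by Theorem \ref{gen}, and both rings have dimension $c_{m,n}$.
\end{proof}

\subsection{The second grading}

\begin{proof}[Proof of Theorem \ref{B}(b)]
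Let $b_{d,r}$ be the number of semi-modules with $d(\Delta)=d$ and $g(\Delta)=r$. By (\ref{gaps}) and (\ref{dim}) we have to prove that $h_{d,r}=b_{d,r}$. We first prove an inequality between partial sums, and then compare averages. The comparison in Step 1 also appears in \cite{kiv}.

{\bf Step 1.} For all $d$ and $r$,
\begin{equation}\label{partial}
\sum_{r'\le r}b_{d,r'}\le\sum_{r'\le r}h_{d,r'}.
\end{equation}

By Theorem \ref{limit}, the map $\cl$ embeds $H_*(J)$ in $\Lambda$ as the orthogonal complement of a bigraded ideal. The monomials in the $p_k$ are orthogonal to each other. So the image is bigraded, and its pieces have dimensions $h_{d,r}$.

Suppose that $g(\Delta)\le r$. On the closure of $C_\Delta$ the lattice $L$ has codimension $r$ in the constant lattice $z^{-r}\OO$. Hence $\cl(\overline{C_\Delta})$ involves only the $s_\mu$ with $\mu_1\le r$. By the Jacobi--Trudi formula it is a polynomial of degree at most $r$ in the elementary symmetric functions. No nonzero polynomial of this kind lies in $\Lambda_+^{r+1}$. So the classes of these cells stay independent modulo $\Lambda_+^{r+1}$, which gives (\ref{partial}).

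For large $r$ the two sides of (\ref{partial}) are equal. So the sum of all the differences between the two sides is $\sum(d+r)b_{d,r}-\sum(d+r)h_{d,r}$. By (\ref{gaps}) and (\ref{poincare}) the first sum is $\delta c_{m,n}$. It remains to prove the following.

{\bf Step 2.} $\sum(d+r)h_{d,r}\ge\delta c_{m,n}$.

Rescaling $z$ defines an action of $\CC^*$ on $J$ with fixed points $L_\Delta$. Set the equivariant parameter equal to $1$. Then the equivariant class $p_k(\cS^*)$ restricts at $L_\Delta$ to
$$
\pi_k(\Delta)=\sum_{s\in\Delta,\ s<\delta}s^k,
$$
up to a sign that depends only on $k$. Choose a basis of $\Lambda/\init(\mathcal I)$ consisting of monomials in the $p_k$. Since $J$ has no odd cohomology, these monomials lift to a basis of the equivariant cohomology. By the localization theorem, the same monomials in the $\pi_k$ are linearly independent functions of $\Delta$.

Write $\Delta\setminus(\Delta+m)=\{u_1,\dots,u_m\}$ and $\Delta\setminus(\Delta+n)=\{v_1,\dots,v_n\}$. Let $\Phi_e$ be the space of functions of $\Delta$ given by polynomials of degree at most $e$ that are symmetric in the $u_i$ and in the $v_j$. Computing $\sum_{s\in\Delta}\exp(sw)$ in three ways, we get
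$$
\sum_{k\ge0}\pi_k\frac{w^k}{k!}+\frac{\exp(\delta w)}{1-\exp(w)}
=\frac{\sum_i\exp(u_iw)}{1-\exp(mw)}=\frac{\sum_j\exp(v_jw)}{1-\exp(nw)}.
$$
Compare the Laurent coefficients, and note that $\pi_0=\delta$. This gives
$$
\pi_k\in\Phi_{k+1},\qquad p_1(u)\in\Phi_0,\qquad\frac{p_k(u)}{m}-\frac{p_k(v)}{n}\in\Phi_{k-1}.
$$
So a monomial of degree $d$ and length $r$ gives a function in $\Phi_{d+r}$. Moreover, the associated graded ring of the filtration $\Phi$ is a quotient of
$$
G=\QQ[u,v]^{S_m\times S_n}\Big/\Bigl(p_1(u),\ \ \frac{p_k(u)}m-\frac{p_k(v)}n\ \ \text{for }1\le k<m+n\Bigr).
$$
Therefore
\begin{equation}\label{bound}
\sum_{d+r\le e}h_{d,r}\le\sum_{i\le e}\dim G_i\qquad\text{for all }e.
\end{equation}

The ring $G$ is the local algebra of \cite{fgs}, and we recall why it is a complete intersection. At a common zero of the relations, the uniform probability measures on the $u_i$ and on the $v_j$ have the same moments of orders $0,\dots,m+n-1$. By the Vandermonde determinant the measures coincide. Since $m$ and $n$ are coprime, they are supported at one point, and this point is $0$. So the Hilbert series of $G$ is
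$$
\frac{(1-T)\prod_{k=1}^{m+n-1}(1-T^k)}{\prod_{k=1}^m(1-T^k)\prod_{k=1}^n(1-T^k)}.
$$
This is a palindromic polynomial of degree $2\delta$ with value $c_{m,n}$ at $T=1$. Hence the two sides of (\ref{bound}) agree for large $e$, and summing over $e$ gives
$$
\sum(d+r)h_{d,r}\ge\sum_i i\dim G_i=\delta c_{m,n}.\qedhere
$$
\end{proof}

Let $\chi^D(\rho)$ be the irreducible characters of the symmetric group. The image of $p_\rho$ in $H^*(\Omega_\lambda)$ is $\sum_{D\subset\lambda}\chi^D(\rho)s_D$. So Theorem \ref{B}(b) has the following elementary form.

\begin{corollary}\label{characters}
In the character table of $S_d$, keep the rows $D\subset\lambda$ and the columns of permutations with at least $r$ cycles. The rank of this submatrix is the sum of the coefficients of $q^{\delta-d}t^{r'}$ in $C_{m,n}(q,t)$ over all $r'\ge r$.
\end{corollary}

\begin{example}
Let $(m,n)=(4,5)$ and $d=4$. Then $\lambda=(3,2,1)$, and the rows we keep are
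$$
\begin{array}{c|rrrrr}
 &1^4&21^2&2^2&31&4\\\hline
(3,1)&3&1&-1&0&-1\\
(2,2)&2&0&2&-1&0\\
(2,1,1)&3&-1&-1&0&1
\end{array}
$$
For $r=4,3,2,1$ the ranks are $1,2,3,3$. Accordingly, the coefficient of $q^2$ in $C_{4,5}(q,t)$ is $t^4+t^3+t^2$.
\end{example}

\section{Remarks}\label{sec:remarks}

Since $Y$ is irreducible, Theorem \ref{A} gives inequalities as well as identities. Let $(q,t)$ be admissible, and let $c_\alpha$ be the coefficient of the monomial $X^\alpha$ in $\Ht_\lambda(q,t)$. Up to the factor $\kappa$, it is an intersection number of nef divisors on a fibre power of $\PP(\cS)$ over $Y$. The Khovanskii--Teissier inequalities then give
$$
c_\alpha^2\ge c_{\alpha+\varepsilon_i-\varepsilon_j}\,c_{\alpha-\varepsilon_i+\varepsilon_j},
$$
where the $\varepsilon_i$ are the standard basis vectors. For Schur functions this argument is due to J. Huh, J. Matherne, K. M\'esz\'aros and A. St.~Dizier \cite{hmms}.

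Correspondences similar to that of Lemma \ref{hecke} give the actions of Cherednik algebras on ordinary affine Springer fibres \cite{vv,oy16}. There the parameters are weights of a one-dimensional torus, so their ratio is fixed by the slope $m/n$. The Frobenius twist makes $q$ and $t$ independent of the slope and of each other.

Every partition is contained in some triangle $\lambda$, so every Macdonald polynomial occurs in Theorem \ref{A}(b). However, only for $\lambda$ itself have we shown that it is the class of an effective cycle, and only at admissible values of the parameters. In particular, we do not obtain a new proof of Macdonald positivity. We do not know whether every $\Ht_\mu(q,t)$ is the class of a natural irreducible variety.

\section*{Appendix}

Let $(m,n)=(3,4)$, so that $\delta=3$ and $\lambda=(2,1)$. For admissible $(q,t)$ with $t>1$, the threefold $Y\subset\Gr(3,6)$ is the closure of the set of spaces $\langle v,xv,yv\rangle$. Its class is $s_3+(q+t)s_{21}+qt\,s_{111}$, and its Pl\"ucker degree is $1+2q+2t+qt$. The remaining elements of the Macdonald basis of $A_*(\Jqt)$ are $1$, $s_1$, $s_2+qs_{11}$ and $s_2+ts_{11}$.

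In $H^*(\Omega_\lambda)$ one has $p_1p_2=0$ and $2p_3=-p_1^3$, and all classes of higher degree vanish. Therefore
$$
H^*(J)\simeq\QQ[p_1,p_2]/(p_1p_2,\ p_2^2,\ p_1^4).
$$
The table matches the five cells with the five monomials of this ring. The degree of a monomial is $d(\Delta)$, and its length is $g(\Delta)$.
$$
\begin{array}{l|c|c|c|c}
\Delta+g(\Delta)&d(\Delta)&g(\Delta)&\text{monomial}&\text{term of }C_{3,4}\\\hline
\{0,3,4,6,7,\dots\}&3&3&p_1^3&t^3\\
\{0,3,4,5,6,\dots\}&2&2&p_1^2&qt^2\\
\{0,1,3,4,5,\dots\}&2&1&p_2&qt\\
\{0,2,3,4,5,\dots\}&1&1&p_1&q^2t\\
\{0,1,2,3,4,\dots\}&0&0&1&q^3
\end{array}
$$

\end{document}
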